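\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{The $k$-th Moment of Random Determinants for $k$ up to a Constant Multiple of the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
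Let $f_k(n)=\E(\det A)^k$, where $A$ is an $n\times n$ matrix whose entries are independent copies of a symmetric sub-Gaussian random variable, such as a random sign. We give a closed formula for $f_k(n)$ with relative error $O(k/n)$, valid uniformly for all even $k\le cn$. This is an asymptotic formula for every $k=o(n)$, and it determines moments of linear order up to a bounded factor. Both the linear range and the tail assumption are best possible, apart from the value of $c$. As a consequence, we find the exact rate at speed $n^2$ for the upper tail of $|\det A|$ on an interval of exponentially large deviations. The proof splits the moment into a Gaussian part and a signed sum over bipartite graphs. We control the large graphs by Cauchy estimates with adaptively chosen radii, and we show that the remaining sum is governed by trees.
\end{abstract}

\tableofcontents

\section{Introduction}

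Let $A=(X_{ij})_{n\times n}$ have independent entries with a common distribution $\Omega$. Write $X$ for one entry and $m_q=\E X^q$, and consider the moments
\[
f_k(n)=\E(\det A)^k .
\]
Odd moments vanish for $n\ge2$, so throughout $k=2h$ is even. Szekeres and Tur\'an \cite{ST} studied these moments for sign matrices as an approach to Hadamard's problem, since $f_k(n)^{1/k}$ tends to the largest possible determinant as $k\to\infty$. To see exponentially large values of the determinant in this way, one needs $k$ proportional to $n$. For standard Gaussian entries this causes no difficulty, because the moment equals
\begin{equation}\label{eq:gauss}
g_k(n)=\prod_{j=0}^{h-1}\frac{(n+2j)!}{(2j)!}
\end{equation}
for all $n$ and $k$ \cite{NRR}.

For other distributions, progress has come one order at a time. The fourth moment was found by Nyquist, Rice and Riordan \cite{NRR} for centered entries and by Beck \cite{Beck} in general. The sixth moment was found by Beck, Lv and Potechin, first for centered entries \cite{BLP23} and recently for arbitrary entries \cite{BLP26}. Suppose that $\Omega$ is symmetric with $m_2=1$, and let $\kappa_4=m_4-3$ and $\kappa_6=m_6-15m_4+30$. Then $f_2(n)=n!$ and
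\begin{equation}\label{eq:exact}
\sum_n\frac{f_4(n)}{n!^2}t^n=\frac{e^{\kappa_4t}}{(1-t)^3},\qquad
\sum_n\frac{f_6(n)}{n!^2}t^n=\frac{e^{\kappa_6t}}{(1-\kappa_4t)^{15}}\,N\!\left(\frac{t}{(1-\kappa_4t)^3}\right),
\end{equation}
where $N(t)=\sum_n g_6(n)t^n/n!^2$.

Asymptotic results are available when the order stays bounded. Afanasiev \cite{Af} treated integer moments of characteristic polynomials by Grassmann integration. Cipolloni and Landon \cite{CL} treated all bounded positive exponents, and their theorem gives in particular
\begin{equation}\label{eq:fixed}
f_k(n)\sim g_k(n)\,e^{\kappa_4k(k-2)/8}\qquad\text{for fixed }k.
\end{equation}
When $k$ is proportional to $n$, the moment is dominated by matrices whose probability is exponentially small in $n^2$. Such events are hard to analyze without rotational invariance. See Buc-d'Alch\'e and Hiesmayr \cite{BH} for a discussion, and for a formal expansion in the case of Wigner matrices. We are not aware of an earlier asymptotic formula for $f_k(n)$ with $k\to\infty$ for any fixed non-Gaussian distribution.

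\subsection{Main result}

From now on, we assume that $\Omega$ is symmetric, that $m_2=1$, and that
\[
M(s)=\E e^{sX^2}
\]
is finite for some $s>0$. Put $\alpha=k/n$. For small $\alpha$, there is a unique $s=s(\alpha)\in(0,\alpha/2]$ with
\[
2s\,\frac{M'(s)}{M(s)}=\alpha .
\]
Let $X_s$ have the distribution $\Omega$ reweighted by $e^{sx^2}/M(s)$, and define
\[
v=\E X_s^2=\frac{\alpha}{2s},\qquad \kappa=\frac{\E X_s^4}{v^2}-3,\qquad \beta=\frac{\alpha\kappa}{2(1+\alpha)} .
\]

\begin{theorem}\label{thm:main}
There is a constant $c>0$, depending only on $\Omega$, such that for all $n$ and all even $k$ with $2\le k\le cn$,
\begin{equation}\label{eq:main}
f_k(n)=g_k(n)\left(\frac{v^{\alpha}M(s)^2}{(1+\alpha)^{1+\alpha}}\right)^{n^2/2}
\left(\frac{e^{\beta/2}}{1+\beta}\right)^{n}\Bigl(1+O\bigl(\tfrac kn\bigr)\Bigr).
\end{equation}
The implied constant depends only on $\Omega$.
\end{theorem}

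The first correction to $g_k(n)$ reflects a change in the typical size of the entries. The second comes from fluctuations of the lengths of the rows and columns. The theorem does not cover asymmetric distributions, which the sixth moment formula of \cite{BLP26} does, and we make no attempt to optimize $c$.

\subsection{Examples and validations}

\subsubsection{General case}
Put $\chi=\kappa_6-3\kappa_4^2$. Expanding \eqref{eq:main} in powers of $\alpha$ gives
\begin{equation}\label{eq:expand}
\log\frac{f_k(n)}{g_k(n)}=\frac{\kappa_4k(k-2)}8+\frac1n\left(\frac{\chi k^3}{48}-\frac{(\chi+2\kappa_4)k^2}{8}\right)+O\!\left(\frac kn+\frac{k^4}{n^2}\right).
\end{equation}
Thus \eqref{eq:fixed} remains true for $k=o(n^{1/3})$, and in general not beyond.

The exact formulas provide an independent check. By \eqref{eq:exact}, the true coefficient of $1/n$ for $k=2,4,6$ is $0$, $-2\kappa_4$ and $\chi-6\kappa_4$, respectively. In all three cases it exceeds the bracket in \eqref{eq:expand} by exactly $(\chi/6+\kappa_4/2)k$, a term linear in $k$, as the error term predicts.

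\subsubsection{Sign matrices and uniform binary matrices}
If $X=\pm1$, then $v=1$, $M(s)=e^{\alpha/2}$ and $\kappa=-2$.

\begin{corollary}\label{cor:sign}
For a uniformly random $n\times n$ sign matrix and even $2\le k\le cn$,
\[
f_k(n)=g_k(n)\,\Bigl(1+\frac kn\Bigr)^{-n(n+k-2)/2}\exp\!\left(\frac{nk}2-\frac{nk}{2(n+k)}\right)\Bigl(1+O\bigl(\tfrac kn\bigr)\Bigr).
\]
\end{corollary}

This also gives the moments of a uniformly random $\{0,1\}$ matrix of order $n$. They equal $2^{-nk}f_k(n+1)$, by the usual correspondence between the two classes of matrices.

\subsection{Asymptotics of the upper tail}

For $0<\alpha<c$, define
\begin{align*}
J(\alpha)&=\tfrac12\bigl(\alpha\log(1+1/\alpha)+\log v-1\bigr),\\
I(\alpha)&=\tfrac14\bigl(\alpha^2\log(1+1/\alpha)+\log(1+\alpha)-\alpha\bigr)+\tfrac\alpha2-\log M(s).
\end{align*}
The function $J$ is strictly increasing. Its limit $J(0+)=-1/2$ corresponds to the typical size $n^{n/2}e^{-n/2+o(n)}$ of the determinant.

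\begin{corollary}\label{cor:ldp}
For $0<\alpha<c$,
\[
\lim_{n\to\infty}\frac1{n^2}\log\Prob\bigl(|\det A|\ge n^{n/2}e^{nJ(\alpha)}\bigr)=-I(\alpha).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and Stirling's formula, $n^{-2}\log(f_k(n)/n^{nk/2})$ converges, as $k/n\to\alpha$, to
\begin{equation}\label{eq:Sigma}
\Sigma(\alpha)=\tfrac14\bigl(\alpha^2\log(1+1/\alpha)-\log(1+\alpha)-3\alpha\bigr)+\tfrac\alpha2\log v+\log M(s).
\end{equation}
The equation defining $s$ gives $\Sigma'=J$, and $I=\alpha J-\Sigma$. Markov's inequality proves the upper bound.

For the lower bound, fix $\alpha'\in(\alpha,c)$ and reweight the law of $A$ by $(\det A)^k$, where $k/n\to\alpha'$. Apply Markov's inequality with orders slightly above and slightly below $\alpha'n$. It shows that $n^{-1}\log(|\det A|/n^{n/2})\to J(\alpha')$ in probability under the new law. As $J(\alpha')>J(\alpha)$, the event in question has probability at least $\exp(-n^2I(\alpha')-o(n^2))$. Now let $\alpha'\downarrow\alpha$.
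\end{proof}

\begin{remark}
The range of $k$ cannot be more than linear. For signs, \eqref{eq:Sigma} gives $\Sigma(10)<-\log2$. On the other hand, $f_k(n)\ge2^{-n^2}n^{nk/2}$ whenever a Hadamard matrix of order $n$ exists. So Corollary \ref{cor:sign} is false for $k=10n$.

The tail assumption is also necessary. Conditioning on the diagonal gives $f_k(n)\ge m_k^n$. Hence any bound $f_k(n)\le(Cn)^{nk/2}$ for $k\le cn$ forces $\Omega$ to be sub-Gaussian.
\end{remark}

\section{Decomposition of the Moment into a Gaussian Part and a Sum over Graphs}

In what follows, $C$ and the implied constants depend only on $\Omega$, and $C$ may change from line to line. The constant $c$ is chosen last. We may therefore assume that $\alpha$ is small and that $n\ge2/c$ is large, and absorb errors such as $e^{Ck-n/10}$ into $O(\alpha)$. We write $\|\cdot\|$ for the Frobenius norm, $Y^T$ for the transpose and $Y^*$ for the adjoint. We set
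\[
\sigma^2=\frac v{1+\alpha}\in[\tfrac12,2],\qquad t_0=\frac{\alpha}{2\sigma^2}\le\alpha .
\]

\subsection{Splitting off a Gaussian matrix}

\begin{definition}[Laguerre ensemble]
We write $\E_{h,p}$ for expectation with respect to the density
\[
\frac1{\cN(h,p)}\prod_{a=1}^h\lambda_a^pe^{-\lambda_a}\prod_{a<b}(\lambda_a-\lambda_b)^4
\]
on $(0,\infty)^h$. The normalization is Selberg's integral \cite{Fbook},
\[
\cN(h,p)=\prod_{j=0}^{h-1}\frac{(p+2j)!\,(2j+2)!}{2}.
\]
Given $\lambda$, we put
\[
t_a=\frac1{\sigma^2\lambda_a},\qquad \delta=\sum_{a=1}^ht_a-t_0,\qquad \tau=\sum_{a=1}^ht_a^2 .
\]
\end{definition}

The next identity is a known duality for the real Ginibre ensemble \cite{LZ,Fdual}. We recall its proof.

\begin{lemma}\label{lem:dual}
Let $G$ be an $n\times n$ matrix of independent real standard Gaussians. For every $Y\in\C^{n\times n}$,
\[
\E\det(Y+\sigma G)^k=\sigma^{nk}g_k(n)\,\E_{h,n}\prod_{a=1}^h\det(I+t_aYY^T).
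\]
\end{lemma}

\begin{proof}
By scaling, take $\sigma=1$. Write $\det(Y+G)^k$ as the Berezin integral of $\exp\sum_{a=1}^k\bar\psi^a\cdot(Y+G)\psi^a$. Averaging over $G$ produces the factor
\[
\exp\Bigl(-\sum_{a<b}(\bar\psi^a\cdot\bar\psi^b)(\psi^a\cdot\psi^b)\Bigr)
=\E\exp\sum_{a<b}\bigl(Q_{ab}\,\bar\psi^a\cdot\bar\psi^b-\overline{Q_{ab}}\,\psi^a\cdot\psi^b\bigr).
\]
Here $Q$ is an antisymmetric $k\times k$ matrix with independent standard complex Gaussians above the diagonal. A unitary congruence brings $Q$ into block diagonal form, with blocks $\sqrt{\lambda_a}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The $\lambda_a$ have the Laguerre density with $p=0$ \cite{Fdual}.

The corresponding change of the variables $\bar\psi,\psi$ preserves both the Berezin integral and the term containing $Y$. The integral therefore factors into $h$ Gaussian integrals, equal to
\[
\det\begin{pmatrix}\sqrt{\lambda_a}\,I&Y\\-Y^T&\sqrt{\lambda_a}\,I\end{pmatrix}=\lambda_a^n\det(I+YY^T/\lambda_a).
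\]
Finally, $\cN(h,n)/\cN(h,0)=g_k(n)$.
\end{proof}

\subsection{Tilting the entries}

Let $\eta$ be a real standard Gaussian, independent of $X$ and $X_s$, and define the complex random variable
\[
\zeta=\frac{X_s}{1+\alpha}+\frac{\mathrm i\,\sigma\eta}{\sqrt{1+\alpha}},\qquad w_m=\E\zeta^m .
\]
The $w_m$ are real and vanish for odd $m$. Our choice of $\sigma$ gives
\begin{equation}\label{eq:w}
w_2=0,\qquad w_4=\frac{\kappa v^2}{(1+\alpha)^4}.
\end{equation}
There is also an $L\ge1$, depending only on $\Omega$, such that $\E|\zeta|^m\le(Lm)^{m/2}$ for all $m\ge1$.

\begin{definition}
For $z\in\C$ and an entire function $H(x)=\sum_mH_mx^m$ of sufficiently slow growth, let
\[
\cE_zH=(1-z)H(0)+z\,\E H(\zeta)=H_0+z\sum_{m\ge4}w_mH_m .
\]
For a function of several variables, $\cE_z$ is applied in each variable. We put
\[
\Phi_\lambda(Y)=e^{-t_0\tr YY^T}\prod_{a=1}^h\det(I+t_aYY^T),\qquad Z_\lambda(z)=\cE_z\Phi_\lambda .
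\]
\end{definition}

\begin{proposition}[Connection formula]\label{prop:conn}
\[
f_k(n)=g_k(n)\left(\frac{v^{\alpha}M(s)^2}{(1+\alpha)^{1+\alpha}}\right)^{n^2/2}\E_{h,n}Z_\lambda(1).
\]
\end{proposition}

\begin{proof}
Let $G'$ be an independent copy of $G$. All positive powers of an entry of $G+\mathrm iG'$ have mean zero, so
\[
f_k(n)=\E\det(A+\mathrm i\sigma G'+\sigma G)^k .
\]
We apply Lemma \ref{lem:dual} with $Y=A+\mathrm i\sigma G'$.

Next, let $p$ be a polynomial and condition on $X_s=x$. The expectation of $p(\zeta)e^{-t_0\zeta^2}$ is an integral over a vertical line, and
\[
\frac{1+\alpha}{2\sigma^2}\Bigl(u-\frac x{1+\alpha}\Bigr)^2-t_0u^2=\frac{(u-x)^2}{2\sigma^2}-sx^2 .
\]
Shifting the line shows that this expectation equals $\sqrt{1+\alpha}\,e^{-sx^2}\,\E p(x+\mathrm i\sigma\eta)$. Averaging over $x$ gives
\[
\E p(X+\mathrm i\sigma\eta)=\frac{M(s)}{\sqrt{1+\alpha}}\,\E\bigl[p(\zeta)e^{-t_0\zeta^2}\bigr].
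\]
Use this in each of the $n^2$ entries, and note that $\sigma^{nk}=(v/(1+\alpha))^{\alpha n^2/2}$.
\end{proof}

\subsection{Graphs and their weights}

We identify a set $\Gamma$ of matrix positions with a subgraph of $K_{n,n}$ without isolated vertices. We write $|\Gamma|$ for its number of edges and $V(\Gamma)$ for its vertex set. Expanding $\cE_z$ in each entry gives
\begin{equation}\label{eq:graphs}
Z_\lambda(z)=\sum_\Gamma z^{|\Gamma|}W(\Gamma),\qquad
W(\Gamma)=\sum_{\mathbf m\in\{4,6,8,\dots\}^\Gamma}\ \prod_{e\in\Gamma}w_{m_e}\cdot[Y^{\mathbf m}]\Phi_\lambda .
\end{equation}
Termwise integration is justified because $\Phi_\lambda$ is a polynomial times $e^{-t_0\tr YY^T}$ and $t_0$ is small. If $Y'$ and $Y''$ are supported on vertex-disjoint graphs, then $\Phi_\lambda(Y'+Y'')=\Phi_\lambda(Y')\Phi_\lambda(Y'')$. Hence $W(\Gamma)$ is the product of the weights of the connected components of $\Gamma$.

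\begin{definition}[Good eigenvalues]
Let $\lambda_*=e^{-5}n$ and $K=2e^5$. We say that $\lambda$ is \emph{good} if $\min_a\lambda_a\ge\lambda_*$ and $|\delta|\le\sqrt k/n$. Note that $\lambda_a\ge\lambda_*$ implies $t_a\le K/n$.
\end{definition}

\subsection{Sketch for computing \texorpdfstring{$f_k(n)$}{f\_k(n)}}

It remains to evaluate $\E_{h,n}Z_\lambda(1)$. We do this in three steps.
\begin{enumerate}
\item In Section \ref{sec:upper}, we bound $Z_\lambda(z)$ on the disc $|z|\le2$. This shows that graphs with more than $n$ edges are negligible in total. We do not estimate these graphs one at a time.
\item In Section \ref{sec:graphs}, we bound and count the connected graphs with at most $n$ edges. Only trees contribute to leading order, and their contribution is a Gaussian integral.
\item In Section \ref{sec:average}, we average over $\lambda$.
\end{enumerate}

The first two steps use the same estimate for Cauchy integrals. Fix $\eps=e^{-8}/L$, and for $\theta>0$ put $\Theta_m(\theta)=\max(\theta,\sqrt{m/\eps})$. For $m\ge p$ we have $\Theta_m(\theta)^{-m}\le\theta^{-p}(\eps/m)^{(m-p)/2}$. Therefore, for $p\in\{4,6,8\}$,
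\begin{equation}\label{eq:star}
\sum_{m\ge p}\E|\zeta|^m\,e^{3m}\,\Theta_m(\theta)^{-m}\le\theta^{-p}\sum_{m\ge p}(m/\eps)^{p/2}e^{-m}\le C\theta^{-p}.
\end{equation}

\section{An Upper Bound for the Generating Function}\label{sec:upper}

\subsection{The potential}

\begin{definition}
Let $\varphi(x)=x^2$ for $0\le x\le1$ and $\varphi(x)=2x-1$ for $x\ge1$. For $Y\in\C^{n\times n}$, define
\[
U(Y)=k\tr\varphi(YY^*/n).
\]
\end{definition}

We have $\varphi(x)\le\min(x^2,2x)$. Since $\varphi'(x)=2\min(x,1)$ is subadditive, we also have
\begin{equation}\label{eq:phi}
\varphi(\varrho+x)\le\varphi(\varrho)+2\min(\varrho,1)\,x+\varphi(x).
\end{equation}

We use the inequalities of Weyl and Horn \cite[Section 3.3]{HJ} in the following form. Let $\mu_i$ be the eigenvalues of $YY^T$ and $\nu_i$ those of $YY^*$. If $\psi(e^x)$ is convex and increasing in $x$, then
\begin{equation}\label{eq:weyl}
\sum_i\psi(|\mu_i|)\le\sum_i\psi(\nu_i).
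\end{equation}
Part (d) of the next lemma is a variant of Carleman's inequality for regularized determinants.

\begin{lemma}\label{lem:U}
The potential has the following properties.
\begin{enumerate}
\item[(a)] Given $Y$, there is a Hermitian matrix $0\preceq P\preceq I$ with $k\tr P^2\le U(Y)$ such that, if a zero column of $Y$ is replaced by $y\in\C^n$, the potential increases by at most
\[
2\alpha\,y^*Py+\alpha n\,\varphi(|y|^2/n).
\]
\item[(b)] $U(Y'+Y'')\le4kn^{-2}\tr(Y'Y'^*)^2+4\alpha\|Y''\|^2$.
\item[(c)] If $\Lambda>0$ and $0\le x\le2\Lambda\alpha$, then $x\|Y\|^2\le\Lambda U(Y)+n^3x^2/(4\Lambda k)$.
\item[(d)] If $0\le t\le K/n$, then $\bigl|e^{-t\tr YY^T}\det(I+tYY^T)\bigr|\le e^{K^2U(Y)/h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=YY^*/n$ and $P=\min(H,I)$, defined by the functional calculus. Then $P$ is the Frobenius projection of $H$ onto the convex set $\{0\preceq Q\preceq I\}$. For every $Q$ in this set it follows that
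\begin{equation}\label{eq:var}
2\tr QH-\tr Q^2\le\tr\varphi(H)-\|Q-P\|^2,
\end{equation}
with equality at $Q=P$.

(a) Clearly $\tr P^2\le\tr\varphi(H)$. Let $H'=H+yy^*/n$ and $P'=\min(H',I)$, and let $d\in[0,1]$ be the operator norm of $P'-P$. By \eqref{eq:var},
\[
\tr\varphi(H')=2\tr P'H-\tr P'^2+\frac{2y^*P'y}{n}\le\tr\varphi(H)+\frac{2y^*Py}n+\frac{2d|y|^2}n-d^2 .
\]
The last two terms add up to at most $\varphi(|y|^2/n)$.

(b) For $Y=Y'+Y''$ we have $H\preceq2H_1+2H_2$, where $H_1=Y'Y'^*/n$ and $H_2=Y''Y''^*/n$. Hence
\[
\tr\varphi(H)\le4\tr PH_1-\tr P^2+4\tr H_2\le4\tr H_1^2+4\tr H_2 .
\]

(c) Take $Q=\frac{x}{2\Lambda\alpha}I$ in \eqref{eq:var}.

(d) For $\mu\in\C$ we have $\log|(1+\mu)e^{-\mu}|\le\min(|\mu|^2/2,\,2|\mu|)\le2\varphi(|\mu|)$. Now use \eqref{eq:weyl} and $\varphi(Kx)\le K^2\varphi(x)$.
\end{proof}

\subsection{One entry, one column, and the whole matrix}

We apply $\cE_z$ to one entry at a time. All functions below grow at most like $\exp(3\eps|x|^2)$ in each variable, and $\E e^{4\eps|\zeta|^2}<\infty$. So every partial application of $\cE_z$ yields an entire function of the remaining variables.

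\begin{lemma}[One entry]\label{lem:entry}
There is a constant $C_0\ge1$ with the following property. Let $u,q\ge0$ and $0\le b\le\eps$, and let $H$ be entire with
\[
|H(x)|\le\exp\bigl(2u|x|+b|x|^2+\min(q|x|^4,\eps|x|^2)\bigr).
\]
Then $|\cE_zH|\le\exp(C_0(u^2+b^2+q))$ for $|z|\le2$.
\end{lemma}

\begin{proof}
If $u=b=q=0$, then $H$ is constant. Otherwise let $1/\theta=\max(u,b^{1/2},q^{1/4})$. The exponent in the hypothesis is at most $4$ on the circle $|x|=\theta$, and at most $u^2/\eps+3m$ on the circle $|x|=\sqrt{m/\eps}$. For $m\ge4$, Cauchy's estimate therefore gives
\[
|H_m|\le e^{u^2/\eps+3m}\,\Theta_m(\theta)^{-m}.
\]
Put $S=u^2+b^2+q$. By \eqref{eq:star} and $u^4\le u^2e^{u^2}$,
\[
|\cE_zH|\le1+Ce^{u^2/\eps}(u^4+b^2+q)\le1+CSe^{CS}\le e^{2CS}.\qedhere
\]
\end{proof}

It is essential that $b$ enters this bound squared. This is where the identity $w_2=0$ is used.

\begin{lemma}[One column]\label{lem:column}
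Let $\eps_0=\min(\eps/6,\,1/(32C_0))$. Let $R$ be Hermitian with $0\preceq R\preceq\eps_0I$, let $0\le\gamma\le\eps_0$, and let $H$ be entire on $\C^n$ with
\[
|H(y)|\le\exp\bigl(y^*Ry+\gamma n\,\varphi(|y|^2/n)\bigr).
\]
Then $|\cE_zH|\le\exp(8C_0(\tr R^2+\gamma))$ for $|z|\le2$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the projection onto the coordinates $j+1,\dots,n$, and put
\[
R_j=R^{1/2}\bigl(I-C_0R^{1/2}\Pi_jR^{1/2}\bigr)^{-1}R^{1/2},\qquad\gamma_j=\gamma(2-j/n).
\]
Then $R_n=R$ and $R_j\preceq2R$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
R_{j-1}\succeq R_j+C_0R_je_je_j^*R_j .
\end{equation}
Let $H^{(j)}$ be obtained from $H$ by applying $\cE_z$ in the coordinates $j+1,\dots,n$. We show by downward induction on $j$ that, for $y$ supported on the first $j$ coordinates,
\begin{equation}\label{eq:ind}
\log|H^{(j)}(y)|\le y^*R_jy+\gamma_jn\,\varphi(|y|^2/n)+C_0\sum_{i>j}\bigl(8R_{ii}^2+2\gamma/n\bigr).
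\end{equation}
The case $j=n$ is the hypothesis.

Assume \eqref{eq:ind} for $j$. Fix $y$ supported on the first $j-1$ coordinates, and put $\varrho=|y|^2/n$. Divide the function $x\mapsto H^{(j)}(y+xe_j)$ by the exponential of the right side of \eqref{eq:ind} at $y$. By \eqref{eq:phi}, the quotient satisfies the hypothesis of Lemma \ref{lem:entry} with
\[
u=|e_j^*R_jy|,\qquad b=(R_j)_{jj}+2\gamma_j\min(\varrho,1)\le\eps,\qquad q=\gamma_j/n .
\]
Here $b^2\le8R_{jj}^2+32\gamma^2\varphi(\varrho)$ and $q\le2\gamma/n$. The term $C_0u^2$ is absorbed by \eqref{eq:SM}. The term $32C_0\gamma^2\varphi(\varrho)$ is at most $\gamma\varphi(\varrho)=(\gamma_{j-1}-\gamma_j)n\varphi(\varrho)$. This proves \eqref{eq:ind} for $j-1$.

The case $j=0$ gives the lemma, since $\sum_iR_{ii}^2\le\tr R^2$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\Lambda\ge1$, and let $\alpha$ be sufficiently small in terms of $\Lambda$ and $\Omega$. If $\Phi$ is entire on $\C^{n\times n}$ and $|\Phi|\le e^{\Lambda U}$, then
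\[
|\cE_z\Phi|\le e^{16C_0\Lambda k}\qquad\text{for }|z|\le2 .
\]
\end{proposition}

\begin{proof}
Let $\Phi^{(j)}$ be obtained by applying $\cE_z$ in the columns $j+1,\dots,n$, and let $\Lambda_j=\Lambda(2-j/n)$. We claim that, for $Y$ supported on the first $j$ columns,
\[
\log|\Phi^{(j)}(Y)|\le\Lambda_jU(Y)+16C_0\Lambda\alpha(n-j).
\]
This holds for $j=n$. To pass from $j$ to $j-1$, fix $Y$ supported on the first $j-1$ columns and view $\Phi^{(j)}$ as a function of column $j$. By Lemma \ref{lem:U}(a), we can apply Lemma \ref{lem:column} with $R=2\Lambda_j\alpha P$ and $\gamma=\Lambda_j\alpha$. The exponent increases by at most
\[
8C_0\bigl(16\Lambda^2\alpha^2U(Y)/k+2\Lambda\alpha\bigr)\le\Lambda U(Y)/n+16C_0\Lambda\alpha ,
\]
provided that $128C_0\Lambda\alpha\le1$. This completes the induction. Now take $j=0$.
\end{proof}

\section{Evaluating the Sum over Graphs}\label{sec:graphs}

Throughout this section, $\lambda$ is good. By Lemma \ref{lem:U}(d),
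\begin{equation}\label{eq:Phibound}
|\Phi_\lambda(Y)|\le\exp\bigl(K^2U(Y)+|\delta|\,\|Y\|^2\bigr).
\end{equation}

\subsection{Weights of connected graphs}

We compare $W$ with a simpler weight which agrees with it on trees to leading order.

\begin{definition}
Let
\[
q^\circ(Y)=-\frac\tau2\Biggl(\sum_i\Bigl(\sum_jY_{ij}^2\Bigr)^2+\sum_j\Bigl(\sum_iY_{ij}^2\Bigr)^2-\sum_{i,j}Y_{ij}^4\Biggr).
\]
For a graph $\Gamma$ with row degrees $d_i$ and column degrees $d'_j$, define
\[
W^\circ(\Gamma)=w_4^{|\Gamma|}\Bigl[\prod_{e\in\Gamma}Y_e^4\Bigr]e^{q^\circ(Y)},\qquad
B(\Gamma)=\prod_{(i,j)\in\Gamma}\frac{k\,d_id'_j}{n^2}.
\]
\end{definition}

Like $W$, the weight $W^\circ$ is multiplicative over components.

\begin{lemma}\label{lem:weights}
Let $\Gamma$ be connected with $r$ edges, and let $\rho=\sqrt{(1+n^2\delta^2)/k}$.
\begin{enumerate}
\item[(a)] $|W(\Gamma)|$ and $|W^\circ(\Gamma)|$ are at most $C^rB(\Gamma)$.
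\item[(b)] If $\Gamma$ is a tree, then $|W(\Gamma)-W^\circ(\Gamma)|\le C^r\rho^2B(\Gamma)$.
\item[(c)] If $r=1$, then $|W(\Gamma)-W^\circ(\Gamma)|\le C(k/n^3+\delta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e=(i,j)\in\Gamma$, let $\theta_e=(n^2/(kd_id'_j))^{1/4}$, so that $B(\Gamma)=\prod_e\theta_e^{-4}$. Let $\mathcal D$ be the set of matrices supported on $\Gamma$ with $|Y_e|\le\theta_e$. An edge $(i,j)$ occurs in a prescribed position in at most $d_id'_j$ closed walks of length four. So for $Y\in\mathcal D$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:walks}
\sum_{i,i',j,j'}|Y_{ij}Y_{i'j}Y_{i'j'}Y_{ij'}|\le\sum_{(i,j)\in\Gamma}|Y_{ij}|^4d_id'_j\le\frac{rn^2}k .
\end{equation}
Moreover,
\begin{equation}\label{eq:deltaY}
|\delta|\,\|Y\|^2\le\frac{rn|\delta|}{\sqrt k}\le r\min(1,\rho).
\end{equation}

(a) The polynomial $-2q^\circ/\tau$ is the sum of the monomials $Y_{ij}Y_{i'j}Y_{i'j'}Y_{ij'}$ with $i=i'$ or $j=j'$. Since $\tau\le kK^2/n^2$, we have $|q^\circ|\le K^2r$ on $\mathcal D$. Cauchy's estimate then bounds $W^\circ$.

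For $W$, fix $\mathbf m$ and use the torus $|Y_e|=\Theta_{m_e}(\theta_e)$. Write $Y=Y'+Y''$, where $Y'$ consists of the entries of modulus $\theta_e$. Then $Y'\in\mathcal D$ and $\|Y''\|^2\le\sum_em_e/\eps$. Also $|\delta|\le\alpha$. By \eqref{eq:Phibound}, \eqref{eq:walks}, \eqref{eq:deltaY} and Lemma \ref{lem:U}(b),
\[
\log|\Phi_\lambda(Y)|\le(4K^2+1)\bigl(r+\alpha\|Y''\|^2\bigr)\le Cr+\sum_em_e .
\]
Consequently,
\begin{equation}\label{eq:coef}
\bigl|[Y^{\mathbf m}]\Phi_\lambda\bigr|\le C^r\prod_{e\in\Gamma}e^{m_e}\,\Theta_{m_e}(\theta_e)^{-m_e}.
\end{equation}
Summing over $\mathbf m$ with the help of \eqref{eq:star} proves (a).

(b) If $r>k/(4K^2)$, then $\rho^2\ge1/(4K^2r)$ and the claim follows from (a). So assume that $r\le k/(4K^2)$. Below, powers of $r$ are absorbed into $C^r$.

First consider the vectors $\mathbf m$ with $\sum_e(m_e-4)\ge4$. Each has an entry which is at least $8$, or two entries which are at least $6$. By \eqref{eq:coef} and \eqref{eq:star}, their total contribution is at most
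\[
C^rB(\Gamma)\max_e\theta_e^{-4}\le C^rB(\Gamma)\,k/n^2\le C^r\rho^2B(\Gamma).
\]

For the remaining vectors we work on $\mathcal D$. By \eqref{eq:walks}, we have $\|t_aYY^T\|\le K\sqrt{r/k}\le1/2$ there. Thus $\log\Phi_\lambda=\sum_{l\ge1}q_l$, where $q_l$ is homogeneous of degree $2l$:
\[
q_1=\delta\tr YY^T,\qquad q_l=\frac{(-1)^{l-1}}l\sum_at_a^l\,\tr(YY^T)^l\quad(l\ge2).
\]
For $l\ge2$ we have $|q_l|\le h(K\sqrt{r/k})^l$. Together with \eqref{eq:deltaY}, this gives
\[
\sum_{l\ge1}|q_l|\le Cr,\qquad |q_1|+|q_3|\le Cr^2\rho,\qquad\sum_{l\ge4}|q_l|\le Cr^2\rho^2 .
\]
As $\rho\le2$, it follows that
\[
\Phi_\lambda=e^{q_2}+e^{q_2}(q_1+q_3)+O(C^r\rho^2)\qquad\text{on }\mathcal D .
\]
The first term has only degrees divisible by $4$. The second has only degrees congruent to $2$ modulo $4$.

A tree has no cycle of length four, so $q_2=q^\circ$ on $\mathcal D$. By Cauchy's estimate, the vector $\mathbf m=(4,\dots,4)$ therefore contributes $W^\circ(\Gamma)+O(C^r\rho^2B(\Gamma))$. The vector with one entry $m_e=6$ and all others equal to $4$ has degree $4r+2$, so it contributes $O(C^r\rho\,\theta_e^{-2}B(\Gamma))$. Since $\theta_e^{-2}\le r\sqrt k/n\le r\rho$, this proves (b).

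(c) As a function of one entry $x$, the coefficients of $x^4$ and $x^6$ in $\Phi_\lambda$ are
\[
\frac{\delta^2-\tau}2\qquad\text{and}\qquad\frac13\sum_at_a^3-\frac{\delta\tau}2+\frac{\delta^3}6 ,
\]
while $W^\circ(\Gamma)=-w_4\tau/2$. The terms with $m\ge8$ contribute $O(k^2/n^4)$, by \eqref{eq:coef} and \eqref{eq:star}. To finish, use $|\delta|\tau\le\delta^2+\tau^2$ and $\tau^2=O(k^2/n^4)$.
\end{proof}

\subsection{Counting connected graphs}

\begin{lemma}\label{lem:count}
Let $x$ be a vertex of $K_{n,n}$ and let $1\le r\le n$. The sum of $B(\Gamma)$ over the connected graphs with $r$ edges containing $x$ is at most $(C\alpha)^r$. The graphs which are not trees contribute at most $(C\alpha)^r/n$.
\end{lemma}

\begin{proof}
Since $d^d\le e^dd!$, the quantity $B(\Gamma)$ is at most $(e^2k/n^2)^r$ times the product of the factorials of the degrees. This product counts the ways to order the edges at each vertex. It thus suffices to count connected graphs equipped with such orderings.

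Suppose that there are $p$ vertices. Run a breadth-first search from $x$ which respects the orderings, and number the vertices in order of discovery. Number the $2r$ half-edges first by vertex and then by position. The ordered graph is determined by the following data.
\begin{enumerate}
\item The sequence of degrees. There are at most $2^{2r}$ choices.
\item For each half-edge, whether it is the outgoing end of an edge of the search tree, the incoming end of such an edge, or neither. There are at most $3^{2r}$ choices. This determines the tree, because the $l$-th outgoing half-edge leads to vertex $l+1$.
\item A matching of the other $2(r-p+1)$ half-edges. There are at most $(2r)^{r-p+1}$ choices.
\item The labels of the vertices other than $x$. There are at most $n^{p-1}$ choices.
\end{enumerate}
The total is at most $C^rn^{p-1}r^{r-p+1}$. As $r\le n$, this is at most $C^rn^r$, and at most $C^rrn^{r-1}$ when $p\le r$. Now sum over $p\le r+1$.
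\end{proof}

Given weights $\omega$ on connected graphs, let $\Xi(\omega)$ be the sum of $\prod\omega(\Gamma)$ over all collections of vertex-disjoint connected graphs. The next lemma is the classical convergence criterion for polymer models \cite{GK,KP}, in the form we need.

\begin{lemma}\label{lem:polymer}
Suppose that two systems of real weights $\omega,\omega'$ both satisfy
\[
\sum_{\Gamma\ni x}|\omega(\Gamma)|\,2^{|V(\Gamma)|}\le1\qquad\text{for every vertex }x.
\]
Then $\Xi(\omega)$ and $\Xi(\omega')$ are positive, and
\[
|\log\Xi(\omega)-\log\Xi(\omega')|\le\sum_\Gamma|\omega(\Gamma)-\omega'(\Gamma)|\,2^{|V(\Gamma)|}.
\]
\end{lemma}

\begin{proof}
Let $\Xi_S$ be the sum restricted to graphs with all vertices in $S$. For $x\in S$,
\[
\Xi_S=\Xi_{S\setminus x}+\sum_{x\in V(\Gamma)\subseteq S}\omega(\Gamma)\,\Xi_{S\setminus V(\Gamma)} .
\]
We claim that $\Xi_S\ge\Xi_{S\setminus x}/2>0$. Indeed, induction on $|S|$ gives $0<\Xi_{S\setminus V(\Gamma)}\le2^{|V(\Gamma)|-1}\Xi_{S\setminus x}$, and the claim follows from the hypothesis. Hence $0<\partial\log\Xi/\partial\omega(\Gamma)\le2^{|V(\Gamma)|}$. The hypothesis is a convex condition, so we can integrate along the segment from $\omega$ to $\omega'$.
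\end{proof}

\subsection{The contribution of the trees}

For $0\le\tau\le kK^2/n^2$, put $\xi=w_4\tau/2$ and
\[
T(\tau)=e^{n^2\xi}(1+2n\xi)^{-(n-1)}(1+4n\xi)^{-1/2}.
\]
Since $n|\xi|\le C\alpha$, we have $|\log T|\le Ck$.

\begin{lemma}\label{lem:trees}
Let $Z^\circ(z)=\sum_\Gamma z^{|\Gamma|}W^\circ(\Gamma)$. Then $|Z^\circ(z)|\le e^{Ck}$ for $|z|\le2$, and
\[
Z^\circ(1)=T(\tau)(1+O(\alpha)).
\]
\end{lemma}

\begin{proof}
Let $\eta_1,\dots,\eta_n,\eta'_1,\dots,\eta'_n$ be independent real standard Gaussians. Then
\[
e^{q^\circ(Y)}=\E\prod_{i,j}\exp\Bigl(\mathrm i\sqrt\tau\,(\eta_i+\eta'_j)Y_{ij}^2+\frac\tau2Y_{ij}^4\Bigr).
\]
Extracting coefficients gives
\[
Z^\circ(z)=\E\prod_{i,j}(1+zx_{ij}),\qquad x_{ij}=\xi\bigl(1-(\eta_i+\eta'_j)^2\bigr).
\]
The quadratic form $\sum_{i,j}(\eta_i+\eta'_j)^2$ has the eigenvalue $n$ with multiplicity $2n-2$, and the simple eigenvalues $2n$ and $0$. Therefore
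\[
\E e^{\sum x_{ij}}=T(\tau),\qquad\E e^{2\sum|x_{ij}|}\le e^{Ck}.
\]
The second bound proves the first assertion.

If all $2n$ Gaussians have modulus at most $\sqrt n$, then $|x_{ij}|\le1/2$ for all $i,j$, and so
\[
e^{\sum x_{ij}}\Bigl(1-\sum x_{ij}^2\Bigr)\le\prod(1+x_{ij})\le e^{\sum x_{ij}} .
\]
After reweighting by $e^{\sum x_{ij}}$, the variables are still centered Gaussian, with covariance at most $2I$. Hence
\[
\E\Bigl[e^{\sum x_{ij}}\sum x_{ij}^2\Bigr]\le Cn^2\xi^2T(\tau)\le C\alpha^2T(\tau).
\]
The complementary event has probability at most $4ne^{-n/2}$. By the Cauchy--Schwarz inequality, it contributes $O(e^{Ck-n/5})$ to both $Z^\circ(1)$ and $T(\tau)$.
\end{proof}

\begin{proposition}\label{prop:good}
For good $\lambda$,
\[
Z_\lambda(1)=T(\tau)\exp\bigl(O(\alpha+n^2\delta^2)\bigr).
\]
\end{proposition}

\begin{proof}
Let $\widetilde Z(z)$ and $\widetilde Z^\circ(z)$ be the sums defining $Z_\lambda(z)$ and $Z^\circ(z)$, restricted to graphs in which every component has at most $n$ edges. By Lemmas \ref{lem:weights}(a) and \ref{lem:count}, for $|z|\le2$ both have modulus at most
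\[
\exp\Bigl(2n\sum_{r\ge1}(C\alpha)^r\Bigr)\le e^{Ck}.
\]
By \eqref{eq:Phibound} and Lemma \ref{lem:U}(c) with $\Lambda=1$, we have $|\Phi_\lambda|\le\exp((K^2+1)U+n/4)$. So Proposition \ref{prop:upper} gives $|Z_\lambda(z)|\le e^{Ck+n/4}$ for $|z|\le2$.

The polynomial $Z_\lambda-\widetilde Z$ is divisible by $z^{n+1}$. The Schwarz lemma now shows that
\[
|Z_\lambda(1)-\widetilde Z(1)|\le2^{-n}e^{Ck+n/4}\le e^{-n/3}.
\]
In the same way, Lemma \ref{lem:trees} gives $|Z^\circ(1)-\widetilde Z^\circ(1)|\le e^{-n/3}$.

By Lemmas \ref{lem:weights}(a) and \ref{lem:count}, both truncated systems of weights satisfy the hypothesis of Lemma \ref{lem:polymer}. We treat separately the single edges, the larger trees and the graphs containing a cycle. This gives
\begin{align*}
|\log\widetilde Z(1)-\log\widetilde Z^\circ(1)|
&\le Cn^2\Bigl(\frac k{n^3}+\delta^2\Bigr)+2n\rho^2\sum_{r\ge2}(C\alpha)^r+2\sum_{r\ge4}(C\alpha)^r\\
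&\le C(\alpha+n^2\delta^2).
\end{align*}
Combine these estimates with Lemma \ref{lem:trees}. Since $n^2\delta^2\le k$, all the main terms are at least $e^{-Ck}$, so the additive errors $e^{-n/3}$ are relative errors $O(\alpha)$.
\end{proof}

\section{Averaging over the Laguerre Ensemble}\label{sec:average}

\subsection{Discarding the bad eigenvalues}

\begin{lemma}\label{lem:D}
There is an absolute constant $c_1\in(0,1)$ with the following property. For $0\le h'\le h$ and $n\le p\le2n$, the variable $D=\sum_{a\le h'}\lambda_a^{-1}-h'/p$ satisfies
\[
\E_{h',p}\bigl[e^{c_1n^3D^2/k};\ \min_a\lambda_a\ge\lambda_*\bigr]\le2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the event $\min_a\lambda_a\ge\lambda_*$, and let $|u|\le\lambda_*/2$. The Vandermonde product is invariant under the shift $\lambda_a\mapsto\lambda_a+u$, so
\[
\E_{h',p}\Bigl[\prod_a(1+u/\lambda_a)^pe^{-u};\ \mathcal A\Bigr]\le1 .
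\]
Use $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and put $\theta=pu$. We obtain
\[
\E_{h',p}[e^{\theta D};\mathcal A]\le\exp\Bigl(\frac{2h\theta^2}{n\lambda_*^2}\Bigr)
\]
for $|\theta|\le n\lambda_*/2$. The same bound holds for larger $|\theta|$, because $|D|\le h/\lambda_*$ on $\mathcal A$. The right side equals $\exp(e^{10}k\theta^2/n^3)$. Averaging over a centered Gaussian $\theta$ of variance $2c_1n^3/k$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:small}
Let $S=\{a:\lambda_a<\lambda_*\}$ and $1\le b\le h$. For every symmetric function $\psi\ge0$ of $h-b$ variables,
\[
\E_{h,n}\Bigl[\psi\bigl((\lambda_a)_{a\notin S}\bigr)\prod_{a\in S}\Bigl(\frac{\lambda_*}{\lambda_a}\Bigr)^n;\ |S|=b\Bigr]
\le h^be^{-2nb}\,\E_{h-b,\,n+4b}\bigl[\psi;\ \min_a\lambda_a\ge\lambda_*\bigr].
\]
\end{lemma}

\begin{proof}
There are at most $h^b$ choices for $S$. For $a'\in S$, bound $|\lambda_a-\lambda_{a'}|$ by $\lambda_a$ if $a\notin S$, and by $n$ if $a\in S$. Integrating out the variables in $S$ leaves the expectation on the right, multiplied by at most
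\[
\lambda_*^{nb}\,n^{2b(b-1)}\,\frac{\cN(h-b,n+4b)}{\cN(h,n)} .
\]
The ratio of the normalizations is
\[
\prod_{j=0}^{h-b-1}\frac{(n+4b+2j)!}{(n+2b+2j)!}\ \prod_{j=0}^{b-1}\frac1{(n+2j)!}\ \prod_{j=h-b}^{h-1}\frac2{(2j+2)!}
\le\frac{(2n)^{2b(h-b)}}{n!^b\,n^{b(b-1)}}\prod_{j=h-b}^{h-1}\frac1{(2j)!}.
\]
Since $\sum_{j=h-b}^{h-1}2j=2b(h-b)+b(b-1)$, the multiplier is at most
\[
\Bigl(\frac{\lambda_*^n}{n!}\Bigr)^b\prod_{j=h-b}^{h-1}\frac{(2n)^{2j}}{(2j)!}\le e^{-4nb}e^{2nb}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bad}
We have
\[
\E_{h,n}\bigl[1+|Z_\lambda(1)|;\ \lambda\text{ is not good}\bigr]\le e^{-c_1n/16}.
\]
\end{proposition}

\begin{proof}
Let $S$ be as above and let $b=|S|\ge0$. For $a\in S$, inequality \eqref{eq:weyl} gives
\[
|\det(I+t_aYY^T)|\le\prod_i(1+t_a\nu_i)\le(\lambda_*/\lambda_a)^n\,e^{K\|Y\|^2/n}.
\]
For $a\notin S$ we use Lemma \ref{lem:U}(d). Thus
\[
|\Phi_\lambda(Y)|\le\prod_{a\in S}\Bigl(\frac{\lambda_*}{\lambda_a}\Bigr)^n\,e^{K^2U(Y)+x\|Y\|^2},\qquad
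x=\Bigl|\sum_{a\notin S}t_a-t_0\Bigr|+\frac{bK}n\le K\alpha .
\]
Let
\[
D_b=\sum_{a\notin S}\frac1{\lambda_a}-\frac{h-b}{n+4b}.
\]
The last fraction differs from $h/n=\sigma^2t_0$ by at most $2b/n$, so $x\le2|D_b|+2Kb/n$. Take $\Lambda=\max(2K^2,4/c_1)$. As $b\le k/2$, we have
\[
\frac{n^3x^2}{4\Lambda k}\le\frac{c_1n^3D_b^2}{2k}+\frac{nb}2 .
\]
Lemma \ref{lem:U}(c) and Proposition \ref{prop:upper}, the latter applied with $K^2+\Lambda$, now give
\[
1+|Z_\lambda(1)|\le e^{Ck}\prod_{a\in S}\Bigl(\frac{\lambda_*}{\lambda_a}\Bigr)^n\exp\Bigl(\frac{c_1n^3D_b^2}{2k}+\frac{nb}2\Bigr).
\]
By Lemmas \ref{lem:small} and \ref{lem:D}, the cases $b\ge1$ contribute at most
\[
2e^{Ck}\sum_{b\ge1}h^be^{-3nb/2}\le e^{-n}.
\]
If $b=0$ and $\lambda$ is not good, then $|D_0|=\sigma^2|\delta|>\sqrt k/(2n)$, so $n^3D_0^2/k>n/4$. By Lemma \ref{lem:D}, this case contributes at most $2e^{Ck-c_1n/8}$.
\end{proof}

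\subsection{The formula for \texorpdfstring{$f_k(n)$}{f\_k(n)}}

We need one standard concentration result \cite{BL}. Suppose that a probability density on a convex open set is proportional to $e^{-|x|^2-V(x)}$, with $V$ convex. Then every function $\psi$ with Lipschitz constant $\ell$ satisfies
\begin{equation}\label{eq:conc}
\E e^{\psi-\E\psi}\le e^{\ell^2/4},\qquad\Var\psi\le\ell^2/2 .
\end{equation}
This applies to the variables $x_a=\sqrt{\lambda_a}$, arranged in decreasing order. Their density is proportional to
\[
e^{-|x|^2}\prod_ax_a^{2n+1}\prod_{a<b}(x_a-x_b)^4(x_a+x_b)^4 .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $\E$ for $\E_{h,n}$. By Proposition \ref{prop:conn}, it suffices to show that
\[
\E Z_\lambda(1)=e^{n\beta/2}(1+\beta)^{-n}(1+O(\alpha)).
\]

We first compute $\E\tau$. Let $p_j=\sum_a\lambda_a^{-j}$. Integration by parts against the three vector fields with components $1$, $p_1$ and $1/\lambda_a$ gives, respectively,
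\[
n\E p_1=h,\qquad n\E p_1^2=h\E p_1+\E p_2,\qquad(n+1)\E p_2=\E p_1+2\E p_1^2 .
\]
Solving these equations, we find
\[
\E\tau=\frac{h(n+2h)}{\sigma^4\,n(n+2)(n-1)}=\tau_0+O\Bigl(\frac k{n^3}\Bigr),\qquad\tau_0=\frac{\alpha(1+\alpha)}{2n\sigma^4}.
\]

Next let $\hat\tau=\sigma^{-4}\sum_a\max(\lambda_a,\lambda_*)^{-2}$, which equals $\tau$ when $\lambda$ is good. For $a\in S$ we have $t_a^2\le(K/n)^2(\lambda_*/\lambda_a)^n$. So Lemma \ref{lem:small} with $\psi=1$ gives $0\le\E\tau-\E\hat\tau\le e^{-n}$. As a function of the $x_a$, the quantity $\hat\tau$ has Lipschitz constant $O(\sqrt k\,n^{-5/2})$.

The first two derivatives of $\log T$ are $O(n^2)$ and $O(n^3)$. Hence $\Psi=\log T(\hat\tau)$ has Lipschitz constant $O(\sqrt\alpha)$. By Taylor's formula and \eqref{eq:conc},
\[
\E\Psi=\log T(\E\hat\tau)+O(n^3\Var\hat\tau)=\log T(\tau_0)+O(\alpha).
\]
Jensen's inequality and \eqref{eq:conc} also give
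\[
\E e^{\Psi-\E\Psi}=1+O(\alpha),\qquad\E e^{2(\Psi-\E\Psi)}\le2 .
\]

For good $\lambda$, Proposition \ref{prop:good} says that $Z_\lambda(1)=e^{\Psi+\Delta}$, where $|\Delta|\le C\alpha(1+n^3D_0^2/k)$. By Lemma \ref{lem:D},
\[
\E\bigl[(e^\Delta-1)^2;\ \lambda\text{ is good}\bigr]\le C\alpha^2 .
\]
The Cauchy--Schwarz inequality and Proposition \ref{prop:bad} now yield
\[
\E\bigl[Z_\lambda(1);\ \lambda\text{ is good}\bigr]=T(\tau_0)(1+O(\alpha)).
\]
Since $T(\tau_0)\ge e^{-Ck}$, Proposition \ref{prop:bad} also shows that the remaining $\lambda$ are absorbed in this error term.

Finally, \eqref{eq:w} and $\sigma^2=v/(1+\alpha)$ show that at $\tau=\tau_0$,
\[
2n\xi=nw_4\tau_0=\frac{\alpha\kappa}{2(1+\alpha)}=\beta .
\]
Therefore
\[
T(\tau_0)=e^{n\beta/2}(1+\beta)^{-(n-1)}(1+2\beta)^{-1/2}=e^{n\beta/2}(1+\beta)^{-n}(1+O(\alpha)),
\]
which completes the proof.
\end{proof}

\end{document}
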